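\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\T}{\mathcal T}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}
\title{Global solutions of nonlinear Schr\"odinger equations with large
initial data in $L^p$, down to the scaling limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $iu_t+\Delta u=\pm|u|^\alpha u$ on $\R^n$, $0<\alpha<4/n$, with data
that belong only to $L^p$. For $n\ge2$ we prove global well-posedness for data
of any size whenever $\frac{\alpha+2}{\alpha+1}<p<2$ and $p\ge n\alpha/2$. Above
the Strauss exponent this includes the scale-invariant space $L^{n\alpha/2}$,
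for both signs and with no assumption of symmetry or support. For the cubic
equation on the line, we prove global well-posedness in $L^p$, in the variable
$e^{-it\Delta}u(t)$, for every $1<p<\infty$.
\end{abstract}
\textbf{Keywords:} nonlinear Schr\"odinger equation, global well-posedness,
infinite mass, scaling limit.

\section{Introduction}
The linear Schr\"odinger equation $iu_t+\Delta u=0$ on $\R^n$ is solved by the
group $S(t)=e^{it\Delta}$. This group is unbounded on $L^p$ for $p\ne2$, but it
satisfies
\begin{equation}\label{disp}
\|S(t)f\|_m\le C|t|^{-\delta(m)}\|f\|_{m'},\qquad
\delta(m)=n\Big(\frac12-\frac1m\Big),\quad 2\le m\le\infty .
\end{equation}
Here $\|\cdot\|_m$ is the norm of $L^m(\R^n)$ and $1/m+1/m'=1$. An $L^p$ function
with $p<2$ may have infinite mass, but \eqref{disp} says that this mass is thinly
spread at every positive time. We shall use this to continue nonlinear solutions
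for all time.

The nonlinear problem is
\begin{equation}\label{nls}
iu_t+\Delta u=F(u):=\pm|u|^\alpha u,\qquad u(0)=u_0,\qquad 0<\alpha<\frac4n .
\end{equation}
By time reversal we consider only $t\ge0$. The integral form of \eqref{nls} is
\begin{equation}\label{duh}
u(t)=S(t)v(t),\qquad v(t)=u_0-i\int_0^tS(-s)F(u(s))\,ds .
\end{equation}
Tsutsumi \cite{Ts} proved global well-posedness in $L^2$. The symmetry
$u\mapsto\lambda^{2/\alpha}u(\lambda^2t,\lambda x)$ preserves the $L^p$ norm of
the data exactly when $p$ equals the scaling limit
\[
p_c=n\alpha/2<2 .
\]
One would like to know whether Tsutsumi's theorem holds in $L^p$ all the way down
to $p_c$, although the mass and the energy are then infinite.

Local solutions, and global solutions for small critical data, come from
Strichartz estimates with non-admissible exponents; see Cazenave and Weissler
\cite{CW}, Kato \cite{Ka} and Cazenave, Vega and Vilela \cite{CVV}. Zhou
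\cite{Zh} found that the quantity which can remain in $L^p$ is $v(t)=S(-t)u(t)$.
For $n=1$, Hyakuna \cite{H1} obtained global solutions for small data in
$L^{p_c}$ when $3<\alpha<4$, and for large data when $p$ is close to $2$. At the
scaling limit, the large data results known to us need further hypotheses.
Beceanu, Deng, Soffer and Wu \cite{BDSW} treat radial, compactly supported data
in the critical Sobolev space, under restrictions on $n$ and $\alpha$. Killip,
Masaki, Murphy and Visan \cite{KMMV} prove global existence and scattering,
assuming that a critical weighted norm of $v(t)$ stays bounded.

For $\frac{\alpha+2}{\alpha+1}<p<2$ we put
\begin{equation}\label{exp}
r=\alpha+2,\quad \delta=\delta(r),\quad \sigma=n\Big(\frac1p-\frac12\Big),\quad
\frac2q=\delta-\sigma ,
\end{equation}
and $\|u\|_{Z(I)}=\|t^\sigma u\|_{L^q(I;L^r)}$. Our main result is the following.

\begin{thm}\label{A}
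Let $n\ge2$, $0<\alpha<4/n$, and
\begin{equation}\label{range}
\frac{\alpha+2}{\alpha+1}<p<2,\qquad p\ge p_c .
\end{equation}
For either sign in \eqref{nls} and every $u_0\in L^p(\R^n)$ the following hold.
\begin{enumerate}
\item[(i)] Equation \eqref{duh} has a unique global solution that lies in $Z(0,T)$
for every $T<\infty$. The map $u_0\mapsto u$ is locally Lipschitz from $L^p$ to
$Z(0,T)$.
\item[(ii)] The function $v(t)-v(1)$ belongs to $C((0,\infty);L^2)$. If $n\ge3$ and
$\alpha>2/n$, it is bounded in $L^2$ for $t\ge1$.
\item[(iii)] If $\sigma<\min\{\delta/n,(1-\delta)/3\}$, then $u_0\mapsto v$ is
locally Lipschitz from $L^p$ to $C([0,T];L^p)$ for every $T<\infty$.
\end{enumerate}
Parts (i) and (ii) also hold for $n=1$, provided in addition that
$p\ge3\alpha/(\alpha+2)$.
\end{thm}

\begin{rem}
The value $p=p_c$ satisfies \eqref{range} exactly when
$n\alpha^2+(n-2)\alpha>4$, that is, above the Strauss exponent. This means
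$\sqrt2<\alpha<2$ for $n=2$, and $1<\alpha<4/3$ for $n=3$. Part (iii) covers $p=p_c$
when $\alpha$ is close enough to $4/n$.

The condition $p\ge p_c$ cannot be dropped. If $p<p_c$, the standing waves
$e^{i\lambda^2t}\lambda^{2/\alpha}Q(\lambda x)$ of the focusing equation have data
tending to $0$ in $L^p$ as $\lambda\to\infty$, while their $L^r$ norms tend to
infinity.
\end{rem}

\begin{rem}\label{lor}
Parts (i) and (ii) remain true for data in the Lorentz space $L^{p,2}$; see the
end of Section 3. This space contains every $u_0$ with $|x|^\sigma u_0\in L^2$.
For $p=p_c$ we therefore get global existence for all data in the weighted space
of \cite{KMMV}, with no a priori bound assumed.
\end{rem}

Splitting the data into an $L^2$ part and a small rough part goes back to
Calder\'on \cite{Ca}, Bourgain \cite{Bo} and Vargas and Vega \cite{VV}. It is
also the approach of \cite{H1,H3,BDSW}. Our splitting is made at a positive time,
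and it is applied both to $u_0$ and to the nonlinear term near $t=0$. The rough
part then comes from $L^1$ sources and is small in $L^\infty$. At the scaling
limit, on each interval of local existence, of length about $K^{-2}$, it changes
the mass of the $L^2$ part by a fraction $o(K^{-n})$ when $\alpha>1$. This is
enough precisely when $n\ge2$.

On the line a different argument gives more for the cubic equation. Zhou
\cite{Zh} proved that \eqref{duh} is locally well posed for $v$ in $L^p(\R)$,
$1<p<2$. Hyakuna extended this to $2<p<4$ in \cite{H2}, and proved global
well-posedness for $9/5<p<13/6$ in \cite{H1,H3}. The local theory in
Fourier--Lebesgue spaces is due to Gr\"unrock \cite{Gr}. For $1<p<2$, the theorems
of Oh and Wang \cite{OW} and of Harrop-Griffiths, Killip and Visan \cite{HKV} give
global solutions in larger spaces, but do not show that $v(t)$ stays in $L^p$. The
global results of \cite{DSS,Kl,KWXZ} for slowly decaying or bounded data need more
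regularity than a general $L^p$ function has.

\begin{thm}\label{B}
Let $n=1$, $\alpha=2$ and $1<p<\infty$, and take either sign. For all
$R,T<\infty$ there is a constant $C$ such that any two solutions with Schwartz
data $u_{01},u_{02}$ of $L^p$ norm at most $R$ satisfy
\begin{equation}\label{lip}
\sup_{0\le t\le T}\|v_1(t)-v_2(t)\|_p\le C\|u_{01}-u_{02}\|_p .
\end{equation}
Hence $u_0\mapsto v$ has a unique continuous extension from $L^p(\R)$ to
$C([0,\infty);L^p(\R))$, and the extension satisfies \eqref{lip}. If $p<2$, then
$v$ is the unique solution of \eqref{duh} with $\partial_tv\in L^1(0,T;L^p)$ for
every $T$.
\end{thm}

For $p>2$, the integral in \eqref{duh} is understood as the $L^p$ limit of the
integrals for Schwartz approximations. For $p<2$, the theorem says that all the
solutions constructed in \cite{Zh} on the line are global.

\begin{rem}
We do not reach the scaling limit at or below the Strauss exponent, nor for
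$n=1$. For the cubic equation on the line $p_c=1$, so Theorem \ref{B} covers every
finite exponent above it. We make no claim about scattering.
\end{rem}

Below, $C$ is a constant that may vary from one occurrence to the next,
$\br x=(1+|x|^2)^{1/2}$, and the Fourier transform $\mathcal Ff=\hat f$ is unitary.
We use the Strichartz estimates and the interpolation theorems of \cite{BL}
freely.

\section{A Key Lemma}
In this section and the next, $n,\alpha,p$ are as in Theorem \ref{A}. In addition
to \eqref{exp}, set
\[
q_0=\frac2\delta,\qquad \beta=\sigma+\frac1q=\frac{\delta+\sigma}2,\qquad
\theta=1-\frac{n\alpha}{2p},\qquad \sigma_c=\frac2\alpha-\frac n2 .
\]
The pair $(q_0,r)$ is Strichartz admissible. From \eqref{range} and
$(\alpha+2)\delta=n\alpha/2$ we get
\begin{equation}\label{rel}
\begin{gathered}
0<\sigma<\delta<1,\qquad \sigma\le\sigma_c,\qquad \theta\ge0,\qquad
q>q_0>\alpha+2,\\
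\delta+\frac\alpha{q_0}=\frac{n\alpha}4<1,\qquad
1-(\alpha+1)\beta=\theta+\frac1q .
\end{gathered}
\end{equation}
If $U(t)=t^\beta\|u(t)\|_r$, then $\|u\|_{Z(I)}=\|U\|_{L^q(I,dt/t)}$ and
\begin{equation}\label{FU}
t\,\|F(u(t))\|_{r'}=t^{\theta+1/q}\,U(t)^{\alpha+1}.
\end{equation}
In particular $F(u)\in L^1(0,T;L^{r'})$ for $u\in Z(0,T)$, so \eqref{duh} makes
sense in $C([0,T];H^{-1})$.

The following decomposition is the basis of the global argument.

\begin{lem}\label{key}
Let $u\in Z(0,t_0)$ solve \eqref{duh} with $u_0\in L^p$. There are a constant
$C_0\ge1$ and numbers $\varepsilon(K)$, tending to $0$ as $K\to\infty$, such that
for every large $K$ we can write
\[
S(t-t_0)u(t_0)=\varphi(t)+S(t-t_0)w_0\qquad(t\ge t_0),
\]
where
\begin{equation}\label{split}
\|w_0\|_2\le C_0K^\sigma,\qquad
\|\varphi(t)\|_m\le\varepsilon(K)K^\sigma(Kt)^{-\delta(m)}\quad(r\le m\le\infty).
\end{equation}
\end{lem}

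\begin{proof}
Let $K^{-2}\le t_0/2$ and $G(s)=F(u(s))$. By interpolation it suffices to consider
$m=r$ and $m=\infty$. We treat the three terms of
\[
S(-t_0)u(t_0)=u_0-i\int_0^{K^{-2}}S(-s)G(s)\,ds-i\int_{K^{-2}}^{t_0}S(-s)G(s)\,ds .
\]

Write $u_0=u_0^\flat+u_0^\sharp$, where $u_0^\sharp$ is the restriction of $u_0$
to $\{|u_0|>K^{n/p}\}$. Since $m'<p<2$ and $\|u_0^\sharp\|_p\to0$,
\begin{equation}\label{data}
\|u_0^\flat\|_2\le CK^\sigma,\qquad
\|u_0^\sharp\|_{m'}=o(K^{n/p-n/m'})=o(K^{\sigma-\delta(m)}).
\end{equation}

For the second term, \eqref{FU} and H\"older's inequality give
\[
\int_0^{K^{-2}}\|G(s)\|_{r'}\,ds\le CK^{-2/q}\|u\|_{Z(0,K^{-2})}^{\alpha+1}
=o(K^{\sigma-\delta}).
\]
Split $G(s)=G^\flat(s)+G^\sharp(s)$ in the same way, at the height
$K^{n/r'}\|G(s)\|_{r'}$. Then
$\|G^\flat(s)\|_2\le K^\delta\|G(s)\|_{r'}$ and
$\|G^\sharp(s)\|_{m'}\le K^{\delta-\delta(m)}\|G(s)\|_{r'}$. Hence
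\[
\int_0^{K^{-2}}\|G^\flat\|_2\,ds\le CK^\sigma,\qquad
\int_0^{K^{-2}}\|G^\sharp\|_{m'}\,ds=o(K^{\sigma-\delta(m)}).
\]

The third term lies in $L^2$. Indeed, by the dual Strichartz estimate and
\eqref{FU}, its norm is at most
\[
C\|G\|_{L^{q_0'}(K^{-2},t_0;L^{r'})}
=C\|s^{\theta-\sigma/2}U^{\alpha+1}\|_{L^{q_0'}((K^{-2},t_0),ds/s)}\le CK^\sigma .
\]
The last step is H\"older's inequality, with $(\alpha+1)/q<1/q_0'$, $\theta\ge0$ and
$\sigma>0$.

Now set
\[
\varphi(t)=S(t)u_0^\sharp-i\int_0^{K^{-2}}S(t-s)G^\sharp(s)\,ds,
\]
and let $S(-t_0)w_0$ be the sum of the three $L^2$ terms. Since $t-s\ge t/2$ in
this integral, \eqref{split} follows from \eqref{disp}.
\end{proof}

\begin{lem}\label{cont}
Let $u$ be as in Lemma \ref{key} and let $t_0<T<\infty$. If $K$ is large, the
problem
\begin{equation}\label{weq}
iw_t+\Delta w=F(\varphi+w),\qquad w(t_0)=w_0
\end{equation}
has a solution $w\in C([t_0,T];L^2)\cap L^{q_0}(t_0,T;L^r)$. If $n\ge3$ and
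$\alpha>2/n$, then one $K$ works for all $T$, and $\sup_{t\ge t_0}\|w(t)\|_2<\infty$.
\end{lem}

\begin{proof}
Write $\varepsilon=\varepsilon(K)$. Since $\sigma<\delta(m)$ for $m\ge r$,
\eqref{split} gives, for large $K$ and $t\ge t_0$,
\begin{equation}\label{phi}
\|\varphi(t)\|_r\le1,\quad \|\varphi(t)\|_\infty^\alpha\le t^{-n\alpha/2},\quad
\|\varphi(t)\|_{2\alpha+2}^{\alpha+1}\le\varepsilon t^{-n\alpha/2}.
\end{equation}

We first recall the local argument of \cite{Ts}. On $I=[t_1,t_1+\tau]$, the norm
of the Duhamel term of \eqref{weq} in $L^\infty(I;L^2)\cap L^{q_0}(I;L^r)$ is at most
\[
C\tau^{1-n\alpha/4}\|\varphi+w\|_{L^{q_0}(I;L^r)}^{\alpha+1},
\]
and differences satisfy the corresponding bound. Suppose $A\ge1$ and
$\|w(t_1)\|_2\le2A$. The contraction principle gives a solution on $I$ with
\begin{equation}\label{loc}
\tau=cA^{-2/\sigma_c},\qquad
\|w\|_{L^\infty(I;L^2)}+\|w\|_{L^{q_0}(I;L^r)}\le CA .
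\end{equation}
The identity $\frac d{dt}\|w\|_2^2=2\operatorname{Im}\int G\bar w\,dx$ for
$iw_t+\Delta w=G$ extends to $G\in L^{q_0'}L^{r'}$ by density and the Strichartz
estimates. Since $|\varphi+w|^\alpha|w|^2$ is real, we obtain
\begin{equation}\label{mass}
\Big|\frac d{dt}\|w\|_2^2\Big|\le2\int|\varphi+w|^\alpha|\varphi||w|\,dx .
\end{equation}

\emph{The case $\alpha\le1$.} Considering $|w|\le|\varphi|$ and $|w|>|\varphi|$
separately, we bound the integrand by
$C(|\varphi|^{\alpha+1}|w|+|\varphi|^\alpha|w|^2)$. By \eqref{phi},
\[
\frac d{dt}\|w\|_2^2\le Ct^{-n\alpha/2}(1+\|w\|_2^2).
\]
Gronwall's inequality and \eqref{loc} prove both assertions.

\emph{The case $\alpha>1$.} Now $n\le3$, and the integrand in \eqref{mass} is at
most $C(|\varphi|^{\alpha+1}|w|+|\varphi||w|^{\alpha+1})$. Since $2<\alpha+1<r$,
interpolation in \eqref{loc} and H\"older's inequality in time give
\begin{equation}\label{ap1}
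\int_I\|w\|_{\alpha+1}^{\alpha+1}dt\le C\tau^{1-n(\alpha-1)/4}A^{\alpha+1}
\le C\tau A^{2+(2-2/\alpha)/\sigma_c}.
\end{equation}
Take $A=C_0K^\sigma$ and $t_j=t_0+j\tau$, with $K$ so large that $\tau\le t_0$.
Suppose that $t_{J-1}\le T$ and $\|w(t_j)\|_2\le2A$ for all $j<J$. Then $w$ exists
up to $t_J\le2T$. We sum \eqref{mass} over the intervals $[t_j,t_{j+1}]$, using
\eqref{phi}, \eqref{ap1} and
$\|\varphi(t)\|_\infty\le\varepsilon K^{\sigma-n/2}t^{-n/2}$. This gives
\begin{equation}\label{sum}
\|w(t_J)\|_2^2\le A^2+C\varepsilon A\int_{t_0}^{2T}t^{-n\alpha/2}dt
+C\varepsilon A^2K^{e}\int_{t_0}^{2T}t^{-n/2}dt ,
\end{equation}
where $C$ is independent of $K,J,T$, and
\[
e=\sigma-\frac n2+\frac\sigma{\sigma_c}\Big(2-\frac2\alpha\Big)
=\frac\sigma{\sigma_c}\Big(2-\frac n2\Big)-\frac n2 .
\]
For $n=2,3$ we have $e\le2-n\le0$, because $\sigma\le\sigma_c$. For $n=1$, the
condition $e\le0$ reads $3\sigma\le\sigma_c$, which is $p\ge3\alpha/(\alpha+2)$.

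Since $\varepsilon(K)\to0$, the right side of \eqref{sum} is at most $4A^2$ for
large $K$. By induction $w$ exists on $[t_0,T]$, and $\|w(t)\|_2\le CA$ there. If
$n=3$, both integrals in \eqref{sum} are bounded uniformly in $T$, so $K$ does not
depend on $T$.
\end{proof}

\section{Proof of Theorem \ref{A}}
The local estimates we need are weighted forms of those in \cite{CW,Ka}. Put
\[
\|u\|_{Z^m(I)}=\big\|t^\beta\|u(t)\|_r\big\|_{L^m(I,dt/t)},
\]
so that $Z=Z^q$.

\begin{lem}\label{Z}
We have $\|S(t)u_0\|_{Z(0,\infty)}\le C\|u_0\|_p$. Moreover, if $I\subset(0,T)$,
$\alpha+1\le m\le q$ and $|G|\le1_I|f|^\alpha|g|$, then
\begin{equation}\label{Zest}
\Big\|\int_0^tS(t-s)G(s)\,ds\Big\|_{Z^m(0,T)}
\le CT^\theta\|f\|_{Z(I)}^\alpha\|g\|_{Z^m(I)} .
\end{equation}
\end{lem}

\begin{proof}
Give $(0,\infty)$ the measure $t^{-2}dt$. The map $u_0\mapsto t^\delta S(t)u_0$
sends $L^{r'}$ to $L^\infty L^r$ by \eqref{disp}. It sends $L^2$ to $L^{q_0}L^r$ by
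the Strichartz estimate, since $\delta q_0=2$. By interpolation it sends $L^p$ to
$L^qL^r$. As $\delta-2/q=\sigma$, this is the first claim.

Let $V(s)=s^{(\alpha+1)\beta}\|G(s)\|_{r'}$. By \eqref{disp} and \eqref{rel},
\[
t^\beta\Big\|\int_0^tS(t-s)G(s)\,ds\Big\|_r
\le Ct^\theta\int_0^t\Big(1-\frac st\Big)^{-\delta}
\Big(\frac st\Big)^{\theta+1/q}V(s)\frac{ds}s .
\]
This is a convolution on the multiplicative group $(0,\infty)$. Its kernel lies in
$L^{(q/\alpha)'}(ds/s)$, because $\delta+\alpha/q<1$ and $\theta+1/q>0$. H\"older's
inequality bounds $V$ in $L^\ell(ds/s)$, where $1/\ell=\alpha/q+1/m\le1$. Young's
inequality now gives \eqref{Zest}.
\end{proof}

\emph{Proof of (i).} Since $q<\infty$, we have $\|S(t)u_0\|_{Z(0,t_0)}\to0$ as
$t_0\to0$. Also $|F(u)-F(\tilde u)|\le C(|u|+|\tilde u|)^\alpha|u-\tilde u|$. So
\eqref{Zest} with $m=q$ and the contraction principle give a solution
$u\in Z(0,t_0)$ for some $t_0>0$.

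Given $T$, extend $u$ by $u=\varphi+w$ on $[t_0,T]$, using Lemmas \ref{key} and
\ref{cont}. Then $u$ solves \eqref{duh} on $[0,T]$ and lies in
$L^{q_0}(t_0,T;L^r)$. By Lemma \ref{Z}, there is $h\in L^q(t_0,T)$ such that
\[
\|u(t)\|_r\le h(t)+C\int_{t_0}^t(t-s)^{-\delta}\|u(s)\|_r^{\alpha+1}ds .
\]
Suppose $\|u\|_r\in L^m(t_0,T)$ with $m\ge q_0$. By Young's inequality the integral
lies in $L^{m_1}(t_0,T)$ whenever $1/m_1>(\alpha+1)/m+\delta-1$. By \eqref{rel},
this threshold is at most $1/m-(1-n\alpha/4)$. After finitely many steps we reach
$m=q$, so $u\in Z(0,T)$.

Let $\tilde u\in Z(0,T)$ be a solution with data $\tilde u_0$. Divide $(0,T)$ into
finitely many consecutive intervals $I_j$ with $\|u\|_{Z(I_j)}\le\eta$, where
$\eta$ is small. By Lemma \ref{Z}, the numbers $D_j=\|u-\tilde u\|_{Z(I_j)}$ satisfy
\[
D_j\le C\|u_0-\tilde u_0\|_p+CT^\theta\sum_{i\le j}(\eta+D_i)^\alpha D_i .
\]
The same holds with $I_j$ replaced by any initial subinterval. Continuity and
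induction on $j$ give $\|u-\tilde u\|_{Z(0,T)}\le C\|u_0-\tilde u_0\|_p$ when
$\|u_0-\tilde u_0\|_p$ is small. The constants depend only on $T$ and on a bound for
$\|u\|_{Z(0,T)}$. This proves uniqueness and local Lipschitz dependence. In
particular, the solutions constructed for different $T$ agree.

\emph{Proof of (ii).} We have $F(u)\in L^{q_0'}_{\rm loc}((0,\infty);L^{r'})$, so
the first assertion follows from the dual Strichartz estimate. The second follows
from Lemma \ref{cont}, because $v(t)-v(t_0)=S(-t)w(t)-S(-t_0)w_0$.

\emph{Proof of (iii).} We follow the duality argument used for $n=1$ in \cite{H1}.
The restriction theorem of Tao \cite{Ta} (see also \cite{TVV}) gives
\[
\|S(t)f\|_{L^\rho(\R\times\R^n)}\le C\|\hat f\|_{p_1'}\qquad\text{for}\quad
\rho>\frac{2(n+3)}{n+1},\quad \frac{n+2}\rho=\frac n{p_1}.
\]
Interpolating this with the Strichartz estimates, we get
\begin{equation}\label{res}
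\|S(t)f\|_{L^a(\R;L^r)}\le C\|\hat f\|_{p'},\qquad a=1/\beta ,
\end{equation}
whenever $(\delta,\sigma)$ is inside the triangle with vertices $(0,0)$, $(1,0)$
and $(\frac n{n+3},\frac1{n+3})$. This is the hypothesis of (iii).

The formula for the kernel of $S(s)$ shows that
\[
\|S(s)f\|_r=Cs^{-\delta}\|S(-1/4s)\mathcal F^{-1}f\|_r .
\]
Since $(\delta+\sigma)a=2$, a change of variable in \eqref{res} gives
$\|s^{-\sigma}S(s)f\|_{L^a(0,\infty;L^r)}\le C\|f\|_{p'}$. By duality,
\begin{equation}\label{dual}
\Big\|\int_IS(-s)G(s)\,ds\Big\|_p\le C\|s^\sigma G\|_{L^{a'}(I;L^{r'})}
=C\|s^\theta V\|_{L^{a'}(I,ds/s)},
\end{equation}
with $V$ as in the proof of Lemma \ref{Z}.

Put $m=(\alpha+1)a'$. Then $m<q$, because
$(\alpha+1)/q+\beta=n\alpha/4-\alpha\sigma/2<1$. If $\theta>0$, apply \eqref{dual}
to $F(u)$ and to $F(u)-F(\tilde u)$. H\"older's inequality and (i) then give (iii).

If $\theta=0$, the same argument works once we know that (i) holds in $Z^m$ as
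well. In this case $(\alpha+2)\beta=1+\sigma$, so $a<m<q$. By \eqref{res} and the
Hausdorff--Young inequality, $\|S(t)u_0\|_{Z^a}\le C\|u_0\|_p$. The same bound
therefore holds in $Z^m$. Consider the linear equation with potential
$\pm|u|^\alpha$ and data $u_0$. By \eqref{Zest} on the intervals $I_j$, it has a
solution in $Z\cap Z^m$, and its solution is unique in $Z$. Hence $u\in Z^m(0,T)$.
Applying \eqref{Zest} to differences on the same intervals gives the Lipschitz
bound in $Z^m$. This completes the proof of Theorem \ref{A}. \qed

\medskip
To justify Remark \ref{lor}, note that in (i) and (ii) the hypothesis on $u_0$ was
used only for the linear estimate of Lemma \ref{Z} and for \eqref{data}. The former
holds on $L^{p,q}\supset L^{p,2}$ by real interpolation. The latter needs only that
$h^p|\{|u_0|>h\}|$ be bounded and tend to $0$ as $h\to\infty$.

\section{Proof of Theorem \ref{B}}
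Now $n=1$ and $\alpha=2$. Until the last paragraph all solutions are Schwartz in
$x$. Such solutions are global and depend smoothly on their data. Define
\begin{align*}
\N_t(f_1,f_2,f_3)&=S(-t)\big[S(t)f_1\,\overline{S(t)f_2}\,S(t)f_3\big],\\
\T_\tau(f_1,f_2,f_3)(x)&=\frac1{2\pi}\iint e^{2i\tau yz}
f_1(x+y)\overline{f_2(x+y+z)}f_3(x+z)\,dy\,dz .
\end{align*}
Then $i\partial_tv=\pm\N_t(v,v,v)$, and
\begin{equation}\label{NT}
\mathcal F\N_t(f_1,f_2,f_3)=\T_t(\hat f_1,\hat f_2,\hat f_3),\qquad
\N_t=\frac1{2t}\T_{-1/4t}\quad(t>0).
\end{equation}
The first identity follows by inserting the symbol of $S(t)$. The second follows by
inserting its kernel, and is the computation behind the key lemma of \cite{Zh}.
Thus the equation
\begin{equation}\label{geq}
i\partial_\tau g=\pm\mu(\tau)\T_\tau(g,g,g)
\end{equation}
is satisfied both by $g=\hat v$, with $\mu=1$, and by $g(\tau)=v(-1/4\tau)$, with
$\mu=1/(2|\tau|)$.

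We study \eqref{geq} on a compact interval $J$, for a fixed smooth $\mu>0$. For
$0<\gamma<1$ let
\[
\|f\|_\M^2=\sup_{x\in\R}\int|f(x+z)|^2\br z^{-\gamma}dz .
\]

\begin{lem}\label{apriori}
If $g$ solves \eqref{geq} and $\|g(\tau_0)\|_\M\le R$ for some $\tau_0\in J$, then
$\sup_J\|g\|_\M\le C(R)$.
\end{lem}

\begin{proof}
We use the following result of Killip, Visan and Zhang \cite[Section 4]{KVZ}. For
Schwartz $\psi$ and $\kappa\ge1$ let
\[
A_j(\kappa)=\frac{\iota^{\,j-1}}j\operatorname{Re}\operatorname{tr}
\Big\{\big[(\kappa-\partial)^{-1/2}\psi(\kappa+\partial)^{-1}\bar\psi
(\kappa-\partial)^{-1/2}\big]^j\Big\},
\]
where $\iota\in\{1,-1\}$ is determined by the sign of the equation. Then
\[
A_1=\int\frac{2\kappa|\hat\psi|^2}{4\kappa^2+\xi^2}d\xi,\qquad |A_j|\le h^j,\qquad
h=C\int\frac{\log(4+\xi^2/\kappa^2)}{\sqrt{4\kappa^2+\xi^2}}|\hat\psi|^2d\xi .
\]
While $h$ is small, $\sum_jA_j$ is conserved by
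$i\psi_\tau+\psi_{xx}=\pm2|\psi|^2\psi$.

We apply this to $\psi=(\mu/2)^{1/2}S(\tau)\mathcal F^{-1}g$, which solves
\[
i\psi_\tau+\psi_{xx}=\pm2|\psi|^2\psi+\frac{i\mu'}{2\mu}\psi .
\]
Only the last term contributes to the derivative of $\sum_jA_j$. Since $A_j$ is
homogeneous of degree $2j$,
\[
\frac d{d\tau}\sum_jA_j=\frac{\mu'}\mu\sum_jjA_j .
\]
For $\kappa_0\ge1$ set
\[
B^2=\int(\kappa_0+|\xi|)^{-\gamma}|\hat\psi|^2d\xi,\qquad
H=\sum_{\kappa=\kappa_0,2\kappa_0,4\kappa_0,\dots}\kappa^{1-\gamma}\sum_jA_j(\kappa).
\]
The terms with $j=1$ have a sum comparable to $B^2$, uniformly in $\kappa_0$. Also
$h\le C\kappa^{\gamma-1}B^2$. So, as long as $\kappa_0^{\gamma-1}B^2$ is small,
\[
\sum_\kappa\kappa^{1-\gamma}\sum_{j\ge2}j|A_j|\le C\kappa_0^{\gamma-1}B^4 .
\]
It follows that $H$ is comparable to $B^2$ and that $|H'|\le CH$. Gronwall's
inequality gives $B\le CB(\tau_0)\le CR$, with $C$ independent of $\kappa_0$. If
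$\kappa_0=\kappa_0(R)$ is large, the smallness persists on $J$ by continuity.

This bounds $\int|g|^2\br z^{-\gamma}dz$. Every translate of $g$ also solves
\eqref{geq}, so the lemma follows.
\end{proof}

The next estimate holds pointwise in $x$, and two of the three factors enter only
through the $\M$ norm. Fix $b,b'$ with $\frac{1+\gamma}4<b'<\frac12<b<1-b'$; here
$b'$ is not a conjugate exponent. Put
\[
k(y)=\min\{|y|^{-\gamma},|y|^{\gamma-4b'}\}\in L^1(\R).
\]

\begin{lem}\label{point}
Let $g_j=g_j(\tau,x)$ and $c_j(x)=\|g_j(\cdot,x)\|_{H^b(\R)}$. For every $x$,
\[
\|\T_\tau(g_1,g_2,g_3)(x)\|_{H^{-b'}_\tau}^2\le
C\|c_2\|_\M^2\Big(\|c_3\|_\M^2\,(k*c_1^2)(x)+\|c_1\|_\M^2\,(k*c_3^2)(x)\Big).
\]
\end{lem}

\begin{proof}
By translation we take $x=0$. By symmetry it suffices to bound the contribution of
$|y|\le|z|$ by the first term. In this region
\begin{equation}\label{kz}
\br{yz}^{-2b'}\le Ck(y)\br z^{-\gamma}.
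\end{equation}
Write $x_1=y$, $x_2=y+z$, $x_3=z$, and let
$G_j(\lambda,x)=\br\lambda^b|\mathcal F_\tau g_j(\lambda,x)|$. By duality we must
estimate
\[
\int\frac{G_0(\lambda_0)}{\br{\lambda_0}^{b'}}
\prod_{j=1}^3\frac{G_j(\lambda_j,x_j)}{\br{\lambda_j}^b}\,
d\lambda_1d\lambda_2d\lambda_3\,dy\,dz,\qquad
\lambda_0=\lambda_1-\lambda_2+\lambda_3+2yz,
\]
where $G_0\ge0$ and $\|G_0\|_2=1$.

Cover the domain by three sets, indexed by $i\in\{1,2,3\}$, on which
$\max_{0\le j\le3}|\lambda_j|$ is attained at $j=0$ or $j=i$. Let $l,m$ be the other
two indices. The maximum is at least $|yz|/2$, and $b'<b$. By \eqref{kz}, the square
of the product of the four weights is therefore at most
\[
Ck(y)\br z^{-\gamma}\br{\lambda_l}^{-2b}\br{\lambda_m}^{-2b}
\big(\br{\lambda_0}^{-2b}+\br{\lambda_i}^{-2b}\big).
\]
Apply the Cauchy--Schwarz inequality, one factor being
$\omega^{1/2}G_0G_i\br{\lambda_l}^{-b}\br{\lambda_m}^{-b}$, with a weight
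$\omega(y,z)$ to be chosen. Since
$\br\cdot^{-2b}*\br\cdot^{-2b}\le C\br\cdot^{-2b}$, the square of the integral is at
most $CI_1I_2$, where
\begin{align*}
I_1&=\int c_i(x_i)^2\Big(\sup_{\nu\in\R}\int_{x_i\ \rm fixed}
\omega\,\br{\nu-2yz}^{-2b}\Big)dx_i,\\
I_2&=\iint c_l(x_l)^2c_m(x_m)^2\,\omega^{-1}k(y)\br z^{-\gamma}\,dy\,dz .
\end{align*}
The inner integral in $I_1$ is along a line in the $(y,z)$ plane, restricted to the
region considered. Let $L=\int kc_1^2$. There are four cases.

\emph{Case $i=3$.} Take $\omega=1$. The inner integral is at most
$C\min\{|z|,|z|^{-1}\}$. Hence $I_1\le C\|c_3\|_\M^2$ and $I_2\le\|c_2\|_\M^2L$.

\emph{Case $i=2$.} Take $\omega=\br{z-y}\br z^{-\gamma}$. With $\eta=z-y$ we have
$\omega\le C\br\eta\br{x_2}^{-\gamma}$ and $2yz=(x_2^2-\eta^2)/2$. Moreover
$\sup_\nu\int\br\eta\br{\nu+\eta^2/2}^{-2b}d\eta<\infty$. Hence
$I_1\le C\|c_2\|_\M^2$, and
\[
I_2\le\iint c_1(y)^2c_3(z)^2k(y)\br{z-y}^{-1}dy\,dz\le\|c_3\|_\M^2L .
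\]

\emph{Case $i=1$, $|y|\ge1$.} Take $\omega=|y|k(y)$. Then $I_1\le CL$, and
\[
I_2\le\iint_{|y|\ge1}c_2(y+z)^2c_3(z)^2|y|^{-1}\br z^{-\gamma}dy\,dz
\le C\|c_2\|_\M^2\|c_3\|_\M^2 .
\]

\emph{Case $i=1$, $|y|<1$.} Take $\omega=c_2(y+z)^2$; where this vanishes, so does
the original integrand. Since
$\br{\nu-2yz}^{-2b}\le|y|^{-\gamma}\br{z-\nu/2y}^{-\gamma}$, we get
$I_1\le\|c_2\|_\M^2L$. Also $I_2\le\|k\|_1\|c_3\|_\M^2$.

In every case $I_1I_2\le C\|c_2\|_\M^2\|c_3\|_\M^2L$.
\end{proof}

\begin{lem}\label{LP}
Let $2\le P<\infty$. Suppose that $g,\tilde g$ solve \eqref{geq} and have $L^P$ norm
at most $R$ at some $\tau_0\in J$. Then
\[
\sup_J\|g-\tilde g\|_P\le C(R)\|g(\tau_0)-\tilde g(\tau_0)\|_P .
\]
If $|J|\le1$ and $R$ is small, one can take $C(R)=1+CR^2$.
\end{lem}

\begin{proof}
Choose $1-2/P<\gamma<1$, so that $\|f\|_\M\le C\|f\|_P$. Let $I\subset J$ be an
interval with $|I|\le1$, let $\tau_1\in I$, and let $\epsilon=1-b-b'$. We use the
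standard inequality for restriction norms \cite[Lemma 2.1]{GTV}:
\[
\|h-h(\tau_1)\|_{H^b(I)}\le C|I|^\epsilon\|h'\|_{H^{-b'}(I)} .
\]
Apply it for each $x$, and apply Lemma \ref{point} to extensions of minimal norm.
For $c(x)=\|g(\cdot,x)\|_{H^b(I)}$ we obtain
\begin{equation}\label{c}
c\le C|g(\tau_1)|+C|I|^\epsilon\|c\|_\M^2\,(k*c^2)^{1/2}.
\end{equation}
The map $c\mapsto(k*c^2)^{1/2}$ is bounded in $\M$. It is also bounded in $L^P$,
because $P\ge2$.

First take the $\M$ norm in \eqref{c}. By Lemma \ref{apriori} and continuity in $I$,
we get $\|c\|_\M\le C(R)$ whenever $|I|$ is below a threshold depending only on $R$.
Next take the $L^P$ norm. After lowering the threshold, we get
$\|c\|_P\le C\|g(\tau_1)\|_P$. The threshold does not depend on $\|g(\tau_1)\|_P$, so
iteration bounds $\|c\|_P$ by $C(R)$ on all these intervals. The same holds for the
function $\tilde c$ associated with $\tilde g$.

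For $d=g-\tilde g$, the same two estimates give
\[
\|d-d(\tau_1)\|_{L^P_xH^b(I)}
\le C|I|^\epsilon(\|c\|_P+\|\tilde c\|_P)^2\|d\|_{L^P_xH^b(I)} .
\]
Since $H^b\subset L^\infty$, iteration on short intervals proves the first claim. If
$|J|\le1$ and $R$ is small, we can take $I=J$ throughout, with
$\|c\|_P+\|\tilde c\|_P\le CR$. This proves the second.
\end{proof}

For $p<2$ we need two more lemmas. The first compares two solutions in $L^2$, with a
constant independent of their masses.

\begin{lem}\label{L2}
Let $1<p<2$. If $\|u_0\|_p,\|\tilde u_0\|_p\le R$, then
\[
\sup_{0\le t\le T}\|v(t)-\tilde v(t)\|_2\le C(R,T)\|u_0-\tilde u_0\|_2 .
\]
\end{lem}

\begin{proof}
Let $D$ be the derivative of $\hat u_0\mapsto\hat v(t)$ at a point of the segment
joining the two data. It is a real-linear bijection of the Schwartz space. By the
Hausdorff--Young inequality, the segment is bounded in $L^{p'}$. Lemma \ref{LP} with
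$\mu=1$ and $P=p'$, used forward and backward in time, bounds $D$ and $D^{-1}$ in the
$L^{p'}$ norm by $C(R,T)$.

The linearized equation $i\zeta_t+\zeta_{xx}=\pm(2|u|^2\zeta+u^2\bar\zeta)$ conserves
$\operatorname{Im}\int\zeta_1\bar\zeta_2\,dx$. Therefore
\[
\operatorname{Im}\int(Df)\,\bar h=\operatorname{Im}\int f\,\overline{D^{-1}h},
\]
and by duality $D$ is bounded in the $L^p$ norm too. Interpolating its complex-linear
and antilinear parts, we find that $D$ is bounded on $L^2$. It remains to integrate
along the segment.
\end{proof}

As in \cite{Zh}, for $I=[t_1,t_2]$ we use the norm
\[
\|v\|_{Y^p(I)}=\|v(t_1)\|_p+\int_I\|\partial_tv\|_p\,dt .
\]

\begin{lem}\label{tri}
Let $p_1,p_2,p_3\in(1,2]$ satisfy one of the conditions
\[
\text{\rm(a) } p_3=2,\qquad \text{\rm(b) } p_1=p_2\le p_3,\qquad
\text{\rm(c) } p_1=p_2=2 .
\]
Then there is $\epsilon>0$ such that, for all $I\subset[0,T]$,
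\[
\int_I\|\N_t(v_1,v_2,v_3)\|_{p_3}\,dt
\le C_T|I|^\epsilon\prod_{j=1}^3\|v_j\|_{Y^{p_j}(I)} .
\]
The same holds with the arguments of $\N_t$ in any order.
\end{lem}

\begin{proof}
Writing $v_j(t)=v_j(t_1)+\int_I1_{s<t}\,\partial_sv_j\,ds$ reduces the claim to
functions $f_j$ independent of time. Let $J=[-\frac14,-\frac18]$. It suffices to show
\begin{equation}\label{free}
\|\T_\tau(f_1,f_2,f_3)\|_{L^{4/3}(J;L^{p_3})}\le C\prod_j\|f_j\|_{p_j}.
\end{equation}
Indeed, by \eqref{NT} and scaling, \eqref{free} bounds the norm of $\N_t$ in
$L^\ell(s,2s;L^{p_3})$, for $1\le\ell\le4/3$, by
\[
Cs^{1/\ell-1+(1/p_1'+1/p_2')/2}\prod_j\|f_j\|_{p_j}.
\]
The exponent is positive for $\ell>1$ close to $1$. We then sum over dyadic $s$ and
apply H\"older's inequality on $I$.

Let $Ef=S(\tau)\mathcal F^{-1}f$. By \eqref{NT},
$\|\T_\tau(f_1,f_2,f_3)\|_2=\|Ef_1\,Ef_2\,Ef_3\|_2$, whatever the order of the
arguments. Also
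\begin{equation}\label{E}
\|Ef\|_{L^4(J;L^\infty)}\le C\|f\|_\rho,\qquad 1\le\rho\le2 .
\end{equation}
This is trivial for $\rho=1$ and is a Strichartz estimate for $\rho=2$. Case (a)
follows.

The definition of $\T_\tau$ gives \eqref{free} for the exponents $(1,1,1)$.
Interpolation with $(2,2,2)$ gives $(p_1,p_1,p_1)$, which is the argument of
\cite{Zh}. A second interpolation, with $(p_1,p_1,2)$, gives (b).

For (c), write $p=p_3$. Take a Whitney decomposition of $\R^2$ relative to the
diagonal, stopped at side length $1$. It consists of dyadic squares $Q_1\times Q_2$ of
side $N=1,2,4,\dots$. Each interval is paired with boundedly many others, and
$\operatorname{dist}(Q_1,Q_2)\ge N$ if $N>1$. For $h_j=1_{Q_j}f_j$ we have
\[
\|Eh_1\,Eh_2\|_{L^2(J\times\R)}\le CN^{-1/2}\|h_1\|_2\|h_2\|_2 .
\]
For $N=1$ this follows from \eqref{E}. For $N>1$ it is the usual bilinear estimate,
obtained from Plancherel's theorem and the change of variables
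$(y,z)\mapsto(y+z,y^2+z^2)$.

Cut $f_3$ into pieces $1_Qf_3$, with $Q$ dyadic of length $N$. The functions
$\T_\tau(h_1,h_2,1_Qf_3)$ are supported in intervals of length $3N$ with bounded
overlap. By H\"older's inequality on these intervals,
\[
\|\T_\tau(h_1,h_2,f_3)\|_p\le CN^{1/p-1/2}\|Eh_1\,Eh_2\|_2
\Big(\sum_Q\|E(1_Qf_3)\|_\infty^p\Big)^{1/p}.
\]
By Minkowski's inequality and \eqref{E}, the last factor has $L^4(J)$ norm at most
$C\|f_3\|_p$. By the Cauchy--Schwarz inequality, the squares of side $N$ therefore
contribute at most $CN^{1/p-1}\|f_1\|_2\|f_2\|_2\|f_3\|_p$ to \eqref{free}. This is
summable because $p>1$.
\end{proof}

We can now prove Theorem \ref{B}.

\emph{The case $p\ge2$.} Apply Lemma \ref{LP} with $P=p$ to $g(\tau)=v(-1/4\tau)$.
This propagates \eqref{lip} from any $t_0>0$ to $T$, so only an initial interval
$[0,t_0]$ remains.

The scaling $v\mapsto\lambda v(\lambda^2t,\lambda x)$ multiplies $L^p$ norms by
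$\lambda^{1/p'}$. Take $\lambda^2=s$ and use the last assertion of Lemma \ref{LP} on
$J=[-\frac14,-\frac18]$. If $\|v_1(s)\|_p,\|v_2(s)\|_p\le2R$ and $s$ is small, we get
\[
\sup_{s\le t\le2s}\|v_1(t)-v_2(t)\|_p\le(1+CR^2s^{1/p'})\|v_1(s)-v_2(s)\|_p .
\]
Choose $t_0=t_0(R)$ so small that the product of these factors over $s=2^{-j}t_0$,
$j\ge1$, is at most $3/2$. Start at $s=2^{-j}t_0$, iterate, and let $j\to\infty$.
Comparison with the zero solution shows that the bound $2R$ persists. Comparison of
$v_1$ with $v_2$ then gives \eqref{lip} on $[0,t_0]$.

\emph{The case $p<2$.} We first show that $\|u_0\|_p\le R$ implies
\begin{equation}\label{Y}
\|v\|_{Y^p([0,T])}\le C(R,T).
\end{equation}
Fix $1<\rho<p$. Let $\tilde u_0=\chi(|u_0|^2/H^2)u_0$, where $\chi$ is smooth,
$0\le\chi\le1$, $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. Then
\[
\|\tilde u_0\|_p\le R,\qquad \|\tilde u_0\|_\rho\le R^{p/\rho}H^{1-p/\rho},\qquad
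\|u_0-\tilde u_0\|_2\le C(R,H).
\]
Take $H=H(R,T)$ large. Lemma \ref{tri}(b) with exponents $(\rho,\rho,\rho)$ and a
continuity argument give $\|\tilde v\|_{Y^\rho([0,T])}\le2\|\tilde u_0\|_\rho$, which is
small. The exponents $(\rho,\rho,p)$ then give $\|\tilde v\|_{Y^p([0,T])}\le2R$.

From now on constants may depend on $R$ and $T$. Let $w=v-\tilde v$. Lemma \ref{L2}
gives $\|w(t)\|_2\le C$ on $[0,T]$. The derivative $\partial_tw$ is a sum of trilinear
terms in $\tilde v$ and $w$, each containing $w$. By Lemma \ref{tri}(a),
\[
\|w\|_{Y^2(I)}\le C+C|I|^\epsilon\big(1+\|w\|_{Y^2(I)}\big)^2\|w\|_{Y^2(I)} .
\]
By continuity, $\|w\|_{Y^2(I)}\le C$ for all $I\subset[0,T]$ shorter than a fixed length.

Now estimate the same terms in $L^p$. Use (b) with exponents $(p,p,p)$ when $w$ occurs
once, and (c) when it occurs at least twice. On such an interval $I=[t_1,t_2]$ this gives
\[
\|w\|_{Y^p(I)}\le\|w(t_1)\|_p+C|I|^\epsilon\big(1+\|w\|_{Y^p(I)}\big).
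\]
This inequality is linear in $\|w\|_{Y^p(I)}$, so iteration proves \eqref{Y}.

Finally, \eqref{Y} and Lemma \ref{tri}(b) with exponents $(p,p,p)$, applied on short
intervals, yield
\[
\|v_1-v_2\|_{Y^p([0,T])}\le C\|u_{01}-u_{02}\|_p .
\]
This implies \eqref{lip}. For general $u_0\in L^p$, it shows that the solutions with
Schwartz approximations of $u_0$ as data converge in $Y^p([0,T])$. By Lemma \ref{tri}(b)
the limit solves \eqref{duh}, and the same estimate on short intervals gives uniqueness
in $Y^p([0,T])$. This completes the proof of Theorem \ref{B}. \qed

\end{document}
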